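\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Thermodynamics of Universes without Symmetry in Quasi-Topological Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermodynamics of apparent horizons in quasi-topological gravity is known
for the FRW universe and, more generally, in spherical symmetry. We extend it
to universes with no Killing vector. We show that every quasi-topological
theory in $n+1\geq5$ dimensions has second-order field equations on any
spacetime whose Riemann tensor is pointwise $O(n-1)$-invariant. Such
spacetimes are obtained as exact local deformations of an arbitrary generic
spherical metric, and they include Szekeres cosmologies at every curvature
order. When they are foliated by umbilic round spheres, the unified first law
holds exactly, and the Clausius relation on the apparent horizon integrates to
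the Wald entropy, although the surface gravity varies over the horizon. Under
the strict null energy condition this entropy is strictly monotonic, whatever
the causal character of the horizon. We also show that the characteristic
function of the theory ceases to determine the field equations once the
curvature invariants violate a polynomial relation of spherical symmetry.
\end{abstract}
\maketitle

\section{Introduction}

The Friedmann equations can be read as a first law of thermodynamics on the
apparent horizon \cite{Hay,CaiKim,CaiCao}. In Einstein and Lovelock gravity
this follows from Hayward's unified first law, which holds in every
spherically symmetric spacetime \cite{Hay,MWR}. A universe with structure has
no exact symmetry, however. For Einstein gravity, flux and area laws are known
without symmetry \cite{AK,BE}. That theory also has the exact Szekeres
cosmologies \cite{Sze,Sza}, which in general admit no Killing vector
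\cite{BST}. Their apparent horizons and thermodynamics are discussed in
\cite{HK,Deb}, and a five-dimensional Gauss--Bonnet version is given in
\cite{GJ}.

Quasi-topological gravities \cite{OR,MR,quartic,BCH} exist at arbitrarily high
curvature order in five and more dimensions, and infinite towers of them have
regular black holes \cite{RBH}. Their field equations are of second order in
spherical symmetry \cite{shell,BHM}, but of fourth order on a general metric.
Other symmetry classes have been examined in \cite{CKM,ghost}.

For these theories, the authors of \cite{DSD} assumed the black hole entropy
formula on the FRW apparent horizon and recovered the Friedmann equation.
Moradpour and Dehghani \cite{MD} reversed the argument. They derived the
entropy from the unified first law, with both the Hayward--Kodama and the
Cai--Kim temperatures, and obtained a second law for $\rho+p\geq0$. The most
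general result we know is that of Borissova and Magueijo \cite{BM}, who obtain
the unified first law and the Wald entropy of apparent horizons for all
spherically symmetric spacetimes. Each of these derivations begins by reducing
the theory with an isometry group. Is that group needed? Does a
quasi-topological universe with no symmetry obey the same laws, with the same
entropy?

We answer these questions for a class of spacetimes defined by the algebraic
form of the curvature. The main point is that the Bianchi identities can take
over the role of the isometries: if the Riemann tensor has the spherical form
at each point, they cancel all the higher derivatives in the field equations.
This gives exact cosmologies without Killing vectors, together with their
first and second laws, for all polynomial quasi-topological theories at once.

Section~\ref{overview} recalls the theories and fixes the form of their
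Lagrangian. The field equations are derived in Sec.~\ref{field}, and universes
without symmetry are constructed in Sec.~\ref{exact}. Sections~\ref{ufl},
\ref{thermo} and \ref{second} treat the unified first law, the horizon entropy
and the second law. We close with a summary.

\section{A Short Review of Quasi-Topological Gravity}\label{overview}

We work in $n+1$ dimensions, write $m=n-1$ and set $G=1$. The action is
$\frac1{16\pi}\int\sqrt{-g}\,\mathcal L$ plus that of minimally coupled
matter, where $\mathcal L$ is a polynomial in contractions of the Riemann
tensor with the metric. With
$P^{IJKL}=\partial\mathcal L/\partial R_{IJKL}$, the field equations are
\begin{equation}\label{eom}
\mathcal E_{IJ}\equiv P_I{}^{KLM}R_{JKLM}-\tfrac12g_{IJ}\mathcal L
-2\nabla^K\nabla^LP_{IKLJ}=8\pi T_{IJ}.
\end{equation}
The theory is quasi-topological if $\nabla_LP^{IJKL}=0$ on all static
spherically symmetric metrics. For $n\geq4$ this is equivalent to having
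second-order equations on those metrics (Theorem~2 of \cite{BHM}, where such
theories are said to be of type II). The cubic and quartic theories used in
\cite{DSD,MD} are examples.

Split an orthonormal coframe $e^I$ into \emph{normal} forms $e^a$, $a=0,1$,
and \emph{angular} forms $e^i$, $i=2,\dots,n$. Wedge signs are omitted. A
curvature tensor is invariant under the group $O(m)$ acting on the $e^i$
exactly when its two-forms are
\begin{equation}\label{curv}
R^{IJ}=\psi\,e^Ie^J+Z^{IJ},\qquad
Z^{ab}=w\,e^ae^b,\quad Z^{ai}=q^ae^i,\quad Z^{ij}=0,
\end{equation}
where $q^a=q^a{}_be^b$ and $q_{ab}$ is symmetric. Traces and determinants of
$q$ refer to the $2\times2$ matrix $q^a{}_b$. A spherically symmetric metric
with areal radius $r$ has this curvature, with
\begin{equation}\label{sph}
\psi=\frac{1-\nabla_ar\nabla^ar}{r^2},\qquad
q_{ab}=-\frac{\nabla_a\nabla_br}{r}-\psi\,\eta_{ab}.
\end{equation}
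For the FRW universe $\psi=H^2+k/a^2$, $q^0{}_0=w=\dot H-k/a^2$, and the other
components of $q$ vanish.

We need the value of $\mathcal L$ on the tensors (\ref{curv}). It is the
reduced Lagrangian of \cite{shell,BHM} in other variables, and we derive it
here for completeness. Let $q^a{}_b={\rm diag}(q_0,q_1)$. Then $P$ is diagonal
on bivectors, and the numbers $\beta_{IJ}=2P^{IJ}{}_{IJ}$ (no sum) satisfy
\begin{equation}\label{chain}
\partial_w\mathcal L=2\beta_{01},\quad
\partial_{q_a}\mathcal L=2m\beta_{ai},\quad
\partial_\psi\mathcal L=2\beta_{01}+2m(\beta_{0i}+\beta_{1i})+m(m-1)\beta_{ij}.
\end{equation}
For the static metric $-e^{2\nu(x)}dt^2+dx^2+r(x)^2d\Omega^2$, put
$\theta=r_x/r$. The quasi-topological condition reads
\begin{align}
&\partial_x\beta_{01}+m\theta(\beta_{01}-\beta_{0i})=0,\label{s1}\\
&\partial_x\beta_{1i}+\nu_x(\beta_{1i}-\beta_{0i})
+(m-1)\theta(\beta_{1i}-\beta_{ij})=0.\label{s2}
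\end{align}
Since $\psi+q_0=-\nu_x\theta$, $\psi+q_1=-r_{xx}/r$ and
$\psi+w=-\nu_{xx}-\nu_x^2$, we also have
\begin{equation}\label{s3}
\partial_x\psi=2\theta q_1,\qquad
\partial_xq_0=\nu_x(q_1-q_0)+\theta(w-q_0-2q_1).
\end{equation}
At a given point, $\psi,q_0,q_1,w,\partial_xq_1$ and $\partial_xw$ can be
chosen freely with $\theta\neq0$. By Eq.~(\ref{s1}), $\beta_{01}$ is therefore
independent of $w$ and $q_1$. It is also independent of $q_0$, because
contractions of the curvature are symmetric under $q_0\leftrightarrow q_1$.
Thus $\beta_{01}=c(\psi)$, and Eqs.~(\ref{s1})--(\ref{s3}), with the same
symmetry, give
\begin{equation}\label{beta}
\begin{gathered}
\beta_{01}=c,\qquad\beta_{0i}=c+\frac{2c'q_1}{m},\qquad
\beta_{1i}=c+\frac{2c'q_0}{m},\\
\beta_{ij}=c+\frac{2c'[w+(m-2)\tr q]+4c''\det q}{m(m-1)}.
\end{gathered}
\end{equation}
Integrating Eq.~(\ref{chain}), we find
\begin{equation}\label{L0}
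\mathcal L=F(\psi)+2c(\psi)\,(w+m\tr q)+4c'(\psi)\det q,\qquad F'=n(n+1)c.
\end{equation}
Both sides are polynomial in $q_{ab}$, and the matrices that a boost can
diagonalize contain an open set. Hence Eq.~(\ref{L0}) holds for every $q$. The
characteristic function of the theory is
\begin{equation}\label{h}
h(\psi)=\frac{F-2n\psi c}{nm},\qquad h'=c-\frac{2\psi c'}{m}.
\end{equation}
In the notation of \cite{MD}, $h=\sum_s\hat\mu_sl^{2s-2}\psi^s$.

From now on we use only Eq.~(\ref{L0}), the $O(1,n)$ invariance of
$\mathcal L$, and its smoothness near the curvature values that occur. This
covers convergent infinite towers. It also allows $n=3$, where one has to use
non-polynomial Lagrangians to go beyond Einstein gravity (see \cite{BC}).

\section{Field Equations without Symmetry}\label{field}

We call a spacetime \emph{curvature-spherical} if it has smooth local frames
in which Eq.~(\ref{curv}) holds. No isometry is assumed, and $\psi$, $w$ and
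$q$ are allowed to depend on all coordinates. We call it
\emph{quasi-spherical} if, in addition, the angular directions are tangent to
a foliation by totally umbilic round spheres. Umbilicity means that the
connection forms obey
\begin{equation}\label{umb}
\omega^i{}_a(e_j)=\theta_a\delta^i_j ,
\end{equation}
so that $m\theta_a\xi^a$ is the expansion of a leaf along a normal vector
$\xi$. As $R_{aijk}=0$, the Codazzi equation makes $\theta_a$ parallel along
each leaf. For a leaf of radius $r$ the Gauss equation gives
\begin{equation}\label{gauss}
r^{-2}=\psi+\theta_a\theta^a ,
\end{equation}
and $\psi$ is constant on the leaf. In the next two subsections the spacetime
is either curvature-spherical with $n\geq4$, or quasi-spherical with $n=3$.

\subsection{The Bianchi identities}

Let $D$ be the covariant exterior derivative. The Bianchi identity is
\begin{equation}\label{bianchi}
DZ^{IJ}=-d\psi\,e^Ie^J .
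\end{equation}
Its angular components can be written as
\begin{equation}\label{tau}
\tau^ie^j=\tau^je^i,\qquad\tau^i\equiv\omega^i{}_aq^a+\tfrac12d\psi\,e^i .
\end{equation}
We sort Eq.~(\ref{tau}) by the number of normal factors, first for $m\geq3$.
The part with no normal factor gives $e_k(\psi)=0$ for $k\neq i,j$, and hence
for every $k$. The part of $\tau^i$ with two normal factors is $t^ie^0e^1$,
and $t^ie^j=t^je^i$ forces $t^i=0$. The remaining part is $e^b\alpha^i_b$,
with $\alpha^i_b$ angular. For each $b$ we have $\alpha^ie^j=\alpha^je^i$, so
$\alpha^ie^ie^j=0$ for all $j\neq i$ (no sums). There are at least two such
$j$, and thus $\alpha^i=a_ie^i$. Then $a_i=-a_j$ for all $i\neq j$, which
gives $a_i=0$.

For $m=2$ we already know that $e_k(\psi)=0$, and Eq.~(\ref{umb}) gives
$\alpha^i=a\,e^i$, so the same conclusion follows. In both cases,
\begin{equation}\label{B1}
d\psi\ \text{is a normal form},\qquad\omega^i{}_aq^a=-\tfrac12d\psi\,e^i .
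\end{equation}

Next let $\hat Dq^a=dq^a+\omega^a{}_bq^b$. The mixed components of
Eq.~(\ref{bianchi}) are
\begin{equation}
\hat Dq^a\,e^i=-q^a\omega^i{}_be^b-w\,\omega^i{}_be^ae^b-d\psi\,e^ae^i .
\end{equation}
Each term on the right has two normal factors, and so is annihilated by
$q^c$. Define
\begin{equation}
X=\epsilon_{ab}q^aq^b=2\det q\;e^0e^1,\qquad\epsilon_{01}=1 .
\end{equation}
Since $dX=2\epsilon_{ab}\hat Dq^a\,q^b$, we get $dX\,e^i=0$ for every $i$.
Thus $dX$ is divisible by $e^2\cdots e^n$. For $m\geq3$ it must vanish, because
each of its terms has at most two angular factors. For $m=2$ it could only
contain terms $e^ae^2e^3$, and these are absent because the angular
distribution is integrable. Therefore
\begin{equation}\label{B2}
dX=0 .
\end{equation}

Where $q$ is invertible, Eq.~(\ref{B1}) implies Eq.~(\ref{umb}). For $n\geq4$
the angular distribution is then automatically integrable, with umbilic leaves
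of constant curvature. An analogous fact in codimension one is known for
Riemannian manifolds of quasi-constant curvature \cite{GM}. In every
quasi-spherical spacetime, Eqs.~(\ref{umb}) and (\ref{B1}) give
\begin{equation}\label{dpsi}
d\psi=2\theta_aq^a .
\end{equation}

\subsection{Cancellation of the higher derivatives}

We use the differential-form language familiar from Lovelock gravity
\cite{Zum}. Let $\varepsilon=e^0\cdots e^n$ and $v=e^2\cdots e^n$. Lower
indices denote interior products, for example
$\varepsilon_{IJ}=\iota_J\iota_I\varepsilon$ and $v_{ij}=\iota_j\iota_iv$. The
forms $\varepsilon_{I\cdots}$ are annihilated by $D$, and
\begin{equation}\label{ids}
e^Ke^L\varepsilon_{IJKL}=m(m-1)\varepsilon_{IJ},\qquad e^jv_{ij}=(m-1)v_i .
\end{equation}
Put $\Pi_{IJ}=P_{IJ}{}^{KL}\varepsilon_{KL}$. At fixed coframe
$\delta\mathcal L\,\varepsilon=\delta R^{IJ}\Pi_{IJ}$, and $P$ is divergence
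free exactly when $D\Pi_{IJ}=0$. We introduce
\begin{equation}
B_{IJ}=Z^{KL}\varepsilon_{IJKL},\qquad N_{ij}=Xv_{ij},\qquad N_{ai}=N_{ab}=0,
\end{equation}
and claim that
\begin{equation}\label{Pi}
\Pi_{IJ}=c\,\varepsilon_{IJ}+\frac{c'B_{IJ}+2c''N_{IJ}}{m(m-1)} .
\end{equation}

The argument is that of symmetric criticality \cite{Pal}. As $\mathcal L$ is
invariant, $P$ inherits the $O(m)$ invariance of the curvature. Both sides of
Eq.~(\ref{Pi}) thus correspond to tensors in the five-dimensional space
(\ref{curv}). The scalar product is non-degenerate on that space, so it is
enough to pair both sides with
$\delta R^{IJ}=\delta\psi\,e^Ie^J+\delta Z^{IJ}$. We have
\begin{equation}
\begin{aligned}
e^Ie^J\varepsilon_{IJ}&=n(n+1)\,\varepsilon,&
Z^{IJ}\varepsilon_{IJ}&=2(w+m\tr q)\,\varepsilon,\\
e^Ie^JB_{IJ}&=m(m-1)Z^{IJ}\varepsilon_{IJ},\quad&
\delta Z^{IJ}B_{IJ}&=4m(m-1)\,\delta(\det q)\,\varepsilon,\\
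e^Ie^JN_{IJ}&=2m(m-1)\det q\;\varepsilon,&
\delta Z^{IJ}N_{IJ}&=0 .
\end{aligned}
\end{equation}
The right side of Eq.~(\ref{Pi}) therefore reproduces the variation of
Eq.~(\ref{L0}), which proves the claim.

It remains to differentiate. From Eqs.~(\ref{bianchi}) and (\ref{ids}),
\begin{equation}\label{DB}
DB_{IJ}=-m(m-1)\,d\psi\,\varepsilon_{IJ}.
\end{equation}
For $N_{IJ}$ we consider the three types of component in turn. Both $DN_{ab}$
and $B_{ab}$ vanish trivially. In $DN_{ij}$ the term with $dX$ vanishes by
Eq.~(\ref{B2}). The other terms contain $X\omega^k{}_be^b$, which has three
normal factors, so $DN_{ij}=0$. Each term of $B_{ij}$ contains $e^0e^1$, so
$d\psi\,B_{ij}=0$ as well. For the mixed components we use the
two-dimensional identity
$\omega^j{}_aX=2\epsilon_{ab}\,\omega^j{}_cq^cq^b$ and Eq.~(\ref{B1}):
\begin{equation}
DN_{ai}=\omega^j{}_aXv_{ij}=(m-1)\,\epsilon_{ab}\,d\psi\,q^bv_i,\qquad
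B_{ai}=-2(m-1)\,\epsilon_{ab}\,q^bv_i .
\end{equation}
Altogether,
\begin{equation}\label{DN}
DN_{IJ}=-\tfrac12d\psi\,B_{IJ},\qquad d\psi\,N_{IJ}=0 .
\end{equation}
When $D$ is applied to Eq.~(\ref{Pi}), the terms in $c'$ cancel by
Eq.~(\ref{DB}), and those in $c''$ and $c'''$ drop out by Eq.~(\ref{DN}).
Hence $D\Pi_{IJ}=0$.

Equation~(\ref{eom}) is now algebraic in the curvature. For diagonal $q$ it
gives
$\mathcal E^I{}_I=\sum_{J\neq I}\beta_{IJ}R^{IJ}{}_{IJ}-\mathcal L/2$, with no
sum on $I$. We insert Eqs.~(\ref{beta})--(\ref{h}) and extend to all $q$ by
polynomiality. This yields our first result.

\emph{On every curvature-spherical spacetime with $n\geq4$, and every
quasi-spherical one with $n=3$, a quasi-topological theory has
$\nabla_LP^{IJKL}=0$. Its field equations are $T_{ai}=0$ and}
\begin{align}
8\pi T^a{}_b&=-\tfrac12nm\,h\,\delta^a_b
+m\,h'\,(q^a{}_b-\delta^a_b\tr q),\label{Eab}\\
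8\pi T^i{}_j&=-\big\{\tfrac12nm\,h+h'\,[w+(m-1)\tr q]
+2h''\det q\big\}\delta^i_j .\label{Eij}
\end{align}

To a leaf of radius $r$ we assign $V=\Omega_nr^n$ and $A=n\Omega_nr^{n-1}$,
where $\Omega_n$ is the volume of the unit $n$-ball. We define a mean density,
an energy and a work density by
\begin{equation}\label{defs}
\bar\rho=\frac{nm}{16\pi}h(\psi),\qquad E=\bar\rho V,\qquad
W=-\tfrac12T^a{}_a .
\end{equation}
In spherical symmetry $E$ is the generalized Misner--Sharp energy
\cite{MWR,BM}, and in the FRW universe $\bar\rho=\rho$.
Equation~(\ref{Eab}) and its trace become
\begin{equation}\label{key}
T_{ab}+2W\eta_{ab}=\bar\rho\,\eta_{ab}+\frac{mh'}{8\pi}q_{ab},\qquad
W=\bar\rho+\frac{mh'}{16\pi}\tr q .
\end{equation}

\subsection{Necessity of an algebraic condition}\label{limit}

Many Lagrangians share the same $h$, and the equations above do not
distinguish them. Let $\mathcal I$ be a polynomial curvature invariant that
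vanishes on all tensors (\ref{curv}). For $s\geq2$ the theory
$\mathcal L+\mathcal I^s$ is again quasi-topological, with the same $h$.
Consider a point of any spacetime at which $\mathcal I\neq0$. By
Eq.~(\ref{eom}), $\mathcal I^{-s}\mathcal E_{IJ}[\mathcal I^s]$ is there a
polynomial in $s$ of degree at most three, with value $-\frac12g_{IJ}$ at
$s=0$. It cannot vanish for all of $s=2,3,4,5$.

\emph{Hence $h$ determines the field equations at a point only if the
curvature invariants there satisfy every polynomial relation that holds in
spherical symmetry.}

For instance, $\mathcal I=\det[\tr({\rm Ric}^{\alpha+\gamma})]_{\alpha,\gamma=0}^3$
vanishes on (\ref{curv}), where the Ricci tensor has at most three distinct
eigenvalues. It is positive if the eigenvalues are real and at least four are
distinct. Our necessary condition is weaker than Eq.~(\ref{curv}) itself,
partly because invariants do not determine a Lorentzian curvature tensor.

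\section{Universes without Killing Vectors}\label{exact}

\subsection{Deforming a spherical spacetime}

The Szekeres metric displaces the spheres of a spherical dust solution by a
dipole \cite{Sze,HK,BS}. We now extend that idea to a general spherical seed
$\eta_{ab}\bar e^a\bar e^b+r^2\sigma^i\sigma^i$. Here $\sigma^i$ is a coframe
on the unit sphere $|y|=1$ in $\mathbb R^n$. Write $r_a=\nabla_ar$, and take
$\psi$ and the forms $q^a=q^a{}_b\bar e^b$ from Eq.~(\ref{sph}).

On the two-dimensional base, choose a foliation by curves $z={\rm const}$ with
tangent $t^a$, and a nowhere vanishing vector field $\lambda^a$, such that
\begin{equation}\label{ode}
r\,t^b\nabla_b\lambda^a=-(\lambda_bt^b)\,r^a,\qquad q_{ab}\lambda^at^b=0 .
\end{equation}
This is possible near any point where $q\neq0$. Indeed, the choice
$t^a=\epsilon^{ab}q_{bc}\lambda^c$ solves the second condition and turns the
first into an ordinary differential system for a curve and a vector along it.
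We solve that system from initial data with $t\neq0$ on a transversal.

Let $f=\lambda^ar_a$ and $\lambda=\lambda_a\bar e^a$. By Eqs.~(\ref{sph}) and
(\ref{ode}), $r\,t(f)=-\lambda_bt^b$. If $\bar D$ is the covariant exterior
derivative of the base, we thus have
\begin{equation}\label{odeforms}
(r\bar D\lambda^a+r^a\lambda)\,dz=0,\qquad(r\,df+\lambda)\,dz=0 .
\end{equation}
Take any smooth function $b(z)$ with values in $\mathbb R^n$, and put
$Y=b(z)\cdot y$. Its derivatives $Y_i$ on the unit sphere obey
$\nabla_jY_i=-Y\delta_{ij}$. We define a new metric by the orthonormal coframe
\begin{equation}\label{frame}
e^a=\bar e^a+rY\lambda^adz,\qquad e^i=r(\sigma^i+fY_i\,dz).
\end{equation}
It is non-degenerate when $r|b|\,|\lambda^a\nabla_az|<1$. Let $\omega^i{}_j$
be the connection of the unit sphere, and set
\begin{equation}\label{conn}
\omega^i{}_a=\frac{r_a}{r}e^i-\lambda_aY_i\,dz,\qquad
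\omega^{ab}=\bar\omega^{ab}+Y(\lambda^ar^b-r^a\lambda^b)\,dz .
\end{equation}
The torsion forms of this connection are $Y(r\bar D\lambda^a+r^a\lambda)dz$
and $Y_i(r\,df+\lambda)dz$. Both vanish, so it is the Levi-Civita connection.
Its curvature is
\begin{equation}
\begin{aligned}
R^{ab}&=\bar R^{ab}+Y\,d(\lambda^ar^b-r^a\lambda^b)\,dz,\\
R^i{}_a&=\big[\bar Dr_a-(1-r_br^b)Y\lambda_adz\big]\frac{e^i}{r}
+Y_i\,(r_adf-\bar D\lambda_a)\,dz,\\
R^{ij}&=\frac{1-r_ar^a}{r^2}\,e^ie^j .
\end{aligned}
\end{equation}
The first line is a multiple of $e^0e^1$. The last term of the second line
vanishes by Eq.~(\ref{odeforms}), and $\bar Dr_a=-r(\psi\bar e_a+q_a)$ then
gives $R^{ai}=(\psi e^a+q^a)e^i$.

\emph{The metric (\ref{frame}) is therefore quasi-spherical for every $b(z)$.
It has $\theta_a=r_a/r$, and the same $r$, $\psi$, $E$ and one-forms $q^a$ as
the seed.} It solves the field equations with the conserved source
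(\ref{Eab}), (\ref{Eij}). Strict energy conditions of the seed persist on
compact sets for small $b$.

To see that the symmetry is really broken, consider a connected open family of
leaves on which $dr\,d\psi\neq0$ and $w\neq\tr q$. The Weyl tensor of
(\ref{curv}) is $w-\tr q$ times a fixed tensor of type D, so it singles out
the normal plane. A Killing field $\zeta$ then preserves the foliation, $r$
and $\psi$, and is therefore tangent to the leaves. It also preserves
$\eta_{ab}e^a\otimes e^b$, which depends on $y$ only through $Y$ and has
non-zero derivative with respect to $Y$. Hence $\zeta(Y)=0$.

On the leaf over a base point $x$, the field $\zeta$ is thus a rotation
$K(x)y$ with $K(x)b(z)=0$, and it commutes with the sphere gradient
${\rm grad}\,Y$. It commutes as well with the normal lifts
$\partial_\mu-f\,\partial_\mu z\;{\rm grad}\,Y$ of the base coordinate
vectors, so $K$ is constant. \emph{If the vectors $b(z)$ span $\mathbb R^n$,
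then $K=0$ and the spacetime has no Killing vector.}

\subsection{Szekeres universes}

Take the seed $-dt^2+r_z^2dz^2/(1-k)+r^2d\Omega^2$, with $r=r(t,z)$ and
$k=k(z)<1$. The vector $\bar e_1$ is parallel along $\partial_t$ and
$q_{01}=0$, so $\lambda=\bar e_1/\sqrt{1-k}$ solves Eq.~(\ref{ode}). We obtain
\begin{equation}\label{szek}
ds^2=-dt^2+\frac{(r_z+rY)^2}{1-k}dz^2+r^2\sum_i(\sigma^i+Y_idz)^2,\qquad
\psi=\frac{\dot r^2+k}{r^2}.
\end{equation}
This is the Szekeres--Szafron line element \cite{Sze,Sza} in $n+1$ dimensions.
Here $q$ is diagonal, and Eq.~(\ref{dpsi}) gives $2\dot rq_0=r\dot\psi$ and
$2(r_z+rY)q_1=r\psi_z$. With $\rho=-T^0{}_0$ and $p=T^1{}_1$,
Eq.~(\ref{Eab}) yields
\begin{equation}\label{szekeq}
\dot E=-p\dot V,\qquad\rho=\frac{E_z+nEY}{A\,(r_z+rY)} .
\end{equation}
The flow normal to the time slices is geodesic, so conservation of $T_{IJ}$
gives $e_1(p)+m\theta_1(p-p_\perp)=0$, where $p_\perp$ is the angular
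pressure. Since $\theta_1\neq0$, the source is a perfect fluid whenever
$p=p(t)$. In particular, dust is described by an arbitrary function $E(z)$ and
\begin{equation}\label{dust}
h\!\left(\frac{\dot r^2+k(z)}{r^2}\right)=\frac{16\pi E(z)}{n(n-1)\Omega_nr^n},
\end{equation}
which is solved by a quadrature where $h'\neq0$.

For these solutions $dr\,d\psi\neq0$ when $\dot rE_z\neq0$. The equality
$p_\perp=p$ gives $h'(w-\tr q)=-q_1(mh'+2h''q_0)$, and $q_1\neq0$ when
$\rho\neq\bar\rho$. The criterion of the previous subsection thus applies to
generic inhomogeneous data, and we obtain exact dust universes with no Killing
vector.

\section{The Unified First Law}\label{ufl}

Consider any one-parameter family of leaves in a quasi-spherical spacetime.
Let $\delta$ be the derivative with respect to the parameter, and $\xi^a$ the
normal part of the displacement vector. Put $r_a=r\theta_a$ and, following
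Hayward \cite{Hay}, define the energy supply by
\begin{equation}
\Psi_a=T_a{}^br_b+Wr_a .
\end{equation}
Without symmetry $r_a$ is not the gradient of $r$, and $r_a\xi^a$ varies over
a leaf. However, the first variation of area is
$\delta A=m\oint\theta_a\xi^adA$, and $\delta V=r\,\delta A/m$. Together with
Eq.~(\ref{dpsi}), this gives
\begin{equation}\label{var}
\delta V=\oint r_a\xi^adA,\qquad
V\delta\bar\rho=A\,\frac{mh'}{8\pi}\,q_{ab}r^a\xi^b .
\end{equation}
The second equality holds at each point of the leaf, because $\psi$ is
constant on every leaf. We contract Eq.~(\ref{key}) with $r^a\xi^b$ and
integrate. The right side becomes $\bar\rho\,\delta V+V\delta\bar\rho$, and we
arrive at
\begin{equation}\label{UFL}
\delta E=\oint\Psi_a\xi^adA+\oint W\,r_a\xi^adA .
\end{equation}
\emph{This is the unified first law, valid exactly for every family of leaves
in every quasi-spherical solution.} In spherical symmetry the integrands are
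constant, and it reduces to $dE=A\Psi+WdV$.

\section{Thermodynamics of the Apparent Horizon}\label{thermo}

\subsection{The Hayward--Kodama temperature}

A leaf has a vanishing null expansion when $\theta_a\theta^a=0$, that is, when
$\psi=1/r^2$. By an apparent horizon we mean a connected hypersurface foliated
by such leaves, and $\delta$ now acts along it. We define the local surface
gravity by
\begin{equation}\label{kappa}
\kappa=-r\big(\psi+\tfrac12\tr q\big).
\end{equation}
This quantity depends only on the geometry. By Eq.~(\ref{sph}), it equals the
Hayward--Kodama value $\frac12\nabla^a\nabla_ar$ in spherical symmetry.

On the horizon $\delta\psi=-2\,\delta r/r^3$, so that
\begin{equation}\label{Vdrho}
V\delta\bar\rho=-\frac{1}{2\pi r}\,\frac{h'}{4}\,\delta A .
\end{equation}
The heat supplied is $\delta Q=\oint\Psi_a\xi^adA$. From Eqs.~(\ref{UFL}),
(\ref{key}) and (\ref{Vdrho}),
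\begin{equation}\label{heat}
\delta Q=V\delta\bar\rho-\oint(W-\bar\rho)\,r_a\xi^adA
=\frac{h'}{4}\oint\frac{\kappa}{2\pi}\,m\theta_a\xi^adA .
\end{equation}
Each area element thus enters with its own temperature $\kappa/2\pi$. When
$\delta A\neq0$, the temperature of the leaf is the average weighted by the
local change of area,
\begin{equation}\label{temp}
T_h=\frac{\oint\kappa\,\theta_a\xi^adA}{2\pi\oint\theta_a\xi^adA},
\end{equation}
which is again independent of the couplings. Equation~(\ref{heat}) is then the
Clausius relation $\delta Q=T_h\delta S$ with
$\delta S=\frac14h'(1/r^2)\,\delta A$. By Eq.~(\ref{h}), this integrates to
\begin{equation}\label{S}
S=\frac A4\,c\!\left(\frac1{r^2}\right)+S_0 .
\end{equation}
On the other hand, Wald's expression \cite{Wald,HMA} is
$-\frac18\oint P^{IJKL}\hat\epsilon_{IJ}\hat\epsilon_{KL}\,dA$, where
$\hat\epsilon$ is the binormal. By Eq.~(\ref{Pi}), $P^{01}{}_{01}=c/2$, and
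this expression equals $Ac/4$.

\emph{On every apparent horizon of a quasi-spherical solution, the Clausius
relation therefore holds with the Wald entropy, and that entropy depends on
the area alone.}

For polynomial $h$ we have
\begin{equation}
S=\frac A4\sum_s\frac{s(n-1)}{n+1-2s}\,\frac{\hat\mu_sl^{2s-2}}{r^{2s-2}}+S_0,
\end{equation}
which is the formula found for the FRW universe in \cite{MD}. A density of
order $s=(n+1)/2$ is omitted from the sum, since it does not contribute to $h$
and only shifts $S_0$.

Equations~(\ref{key}), (\ref{kappa}) and (\ref{Vdrho}) also give
\begin{equation}\label{point}
\delta E=\frac{\kappa}{2\pi}\,\delta S+W\delta V
\end{equation}
at every point of the horizon. The angular variations of $\kappa$ and $W$
compensate each other. These variations are present in the universes
(\ref{szek}), where
\begin{equation}
\kappa=-\frac1r-\frac{4\pi r}{mh'}\,(\rho-p-2\bar\rho)
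\end{equation}
and $\rho$ depends on the angles through Eq.~(\ref{szekeq}).

\subsection{The Cai--Kim temperature}

The Cai--Kim temperature $T=1/(2\pi r)$ \cite{CaiKim} is uniform on each leaf.
In terms of it, Eq.~(\ref{Vdrho}) reads
\begin{equation}\label{CK}
T\delta S=-V\delta\bar\rho .
\end{equation}
This is the relation used in \cite{MD}, with the mean density in place of the
homogeneous one. The two temperatures lead to the same entropy without
symmetry, as they do in the FRW universe.

\subsection{Interacting components}

Only the total stress tensor has entered our equations. An exchange of energy
among minimally coupled matter components, for example between dark matter and
dark energy, therefore leaves Eq.~(\ref{S}) unchanged.

In \cite{MD} an exchange between matter and the effective curvature fluid is
also considered. The stress tensor of that fluid is
$(G_{IJ}-\mathcal E_{IJ})/8\pi$. Both terms are variational derivatives of
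covariant actions, so it is conserved identically. Such an exchange, and the
entropy correction associated with it, can thus occur only if the action is
modified.

\section{The Second Law}\label{second}

Combining Eqs.~(\ref{CK}), (\ref{var}) and (\ref{key}), we obtain at every
point of the horizon
\begin{equation}\label{rate}
\delta S=-2\pi rA\,\big[T_{ab}+(2W-\bar\rho)\eta_{ab}\big]r^a\xi^b .
\end{equation}
For a perfect fluid with velocity $u^a$ in the normal plane, this becomes
\begin{equation}
\delta S=2\pi rA\,\big[(\rho+p)(u^ar_a)(-u_b\xi^b)
-(\rho-\bar\rho)\,r_a\xi^a\big].
\end{equation}
In the FRW universe the last term vanishes, and we recover
$\dot S=2\pi n\Omega_nHr^{n+1}(\rho+p)$ \cite{MD}. In general the density
contrast can have either sign, so the sign of $\delta S$ needs another
argument.

Assume that $h'>0$ and $\theta_a\neq0$ on the horizon. The vector $\theta^a$
is then null. Assume also the strict null energy condition in this one
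direction,
\begin{equation}\label{nec}
T_{ab}\theta^a\theta^b>0,
\end{equation}
which for a perfect fluid means $\rho+p>0$. Suppose that $\delta S=0$ on some
leaf. Then $\oint\theta_a\xi^adA=0$, so $\theta_a\xi^a$ vanishes at some
point. In a Lorentzian plane, the only vectors orthogonal to a null vector are
its multiples. Moreover $\xi\neq0$, because the leaves foliate the horizon. At
that point $\xi^a=\alpha\theta^a$ with $\alpha\neq0$, and Eq.~(\ref{rate})
gives
\begin{equation}
\delta S=-2\pi r^2A\,\alpha\,T_{ab}\theta^a\theta^b\neq0 ,
\end{equation}
a contradiction.

\emph{Under these assumptions the entropy is strictly monotonic along the
whole apparent horizon, whether that horizon is timelike, spacelike or of
mixed signature.} In particular, the temperature (\ref{temp}) is defined on
every leaf.

A single leaf fixes the direction of increase. Suppose that one leaf expands
along its future timelike normals, as a cosmological horizon does, and that
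$\xi$ is future timelike on it. Then $\delta S>0$ on that leaf, and hence on
all of them. The idea of an area law that survives changes of signature is due
to Bousso and Engelhardt \cite{BE}. Their theorem concerns general leaves in
Einstein gravity and uses auxiliary assumptions on the foliation. For the
present horizons, Eq.~(\ref{rate}) makes such assumptions unnecessary.

\section{Summary and Concluding Remarks}

We have shown that quasi-topological gravity does not need spherical symmetry
in order to have second-order equations. For $n\geq4$, the pointwise form
(\ref{curv}) of the curvature is enough, and the equations (\ref{Eab}) and
(\ref{Eij}) then depend only on the characteristic function.
Section~\ref{limit} shows that an algebraic restriction on the curvature is
unavoidable for such a statement. The class is large: any spherical metric
with $q\neq0$ can be deformed locally within it using $n$ free functions of
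one variable, and it contains dust universes with no Killing vector.

On quasi-spherical solutions we derived the unified first law (\ref{UFL}), the
Clausius relation with the Wald entropy (\ref{S}), and a strict second law.
These contain the FRW laws of \cite{DSD,MD}. For Lagrangians satisfying
Eq.~(\ref{L0}), they also extend the spherical laws of \cite{BM}.

Our treatment has some limits. It does not include Lagrangians with covariant
derivatives of the curvature, which \cite{BM} allows in spherical symmetry.
The horizons considered are those made of the round leaves, and the second law
concerns the horizon entropy alone. Finally, general perturbations leave the
class (\ref{curv}) and can obey higher-order equations, so the stability of
these universes is a separate question.

\end{document}
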